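\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\Pa}{Pa}
\DeclareMathOperator{\Fa}{Fa}
\DeclareMathOperator{\An}{An}
\DeclareMathOperator{\var}{var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}

\title{Variable elimination and graph reduction for time-varying, dynamic and path-specific effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which variables of a causal directed acyclic graph without hidden variables must be measured in order to estimate a causal effect with full efficiency. Guo, Perkovi\'c and Rotnitzky answered this question for a single treatment set to a fixed value. They left open time-dependent interventions, dynamic regimes, the pure direct effect and the effect on the treated. We give one sound and complete graphical criterion that covers all four. It allows any number of treatments, time-dependent confounding, edge interventions and arbitrary contrasts of treatment levels. When the variables are finite-valued, omitting any variable retained by the criterion loses efficiency at almost every law. We also construct, in polynomial time, a reduced graph on the retained variables whose g-formula is efficient under the original model. For dynamic regimes the criterion is exact for the class of rules with given inputs, and for almost every randomized rule in it. An example shows that no criterion based on the graph and the inputs is exact for every individual rule.
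\end{abstract}

\section{Introduction}

This paper belongs to the line of work on how a causal graph can be used to estimate effects more precisely (Rotnitzky and Smucler, 2020; Henckel et al., 2022; Smucler et al., 2022; Guo et al., 2023). A causal directed acyclic graph constrains the observed law to lie in a Bayesian network model, and it identifies many effects by some version of the g-formula (Robins, 1986). Each such effect has a semiparametric variance bound under the model. A variable is uninformative if the effect remains identified, with the same bound, when that variable is not recorded.

Guo et al.\ (2023) characterized the uninformative variables for the mean outcome under a static intervention on one treatment. They used two criteria, one for baseline covariates and one for mediators, and both refer to the optimal adjustment set. They also gave a reduced graph on the informative variables. Their concluding section proposes four further problems: dynamic treatment regimes, time-dependent interventions with time-dependent confounding, the pure direct effect, and the effect on the treated. It singles out the second as harder, since an optimal time-dependent adjustment set need not exist.

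We solve these four problems together. The effect is described by a second graph, which records how the conditional densities of the observed law are combined in its g-formula. Our first result, Theorem~\ref{thm:criterion}, serves the design of a study. A variable that enters the g-formula is uninformative exactly when its relevant children have nested parent sets and a certain region around it appears unchanged in the second graph. No adjustment set is involved. The theorem contains the characterization of Guo et al.\ as a special case, and it strengthens their completeness statement. They exhibit, for each retained variable, some law at which it matters. We show that for any finite state spaces, including binary ones, it matters at almost every law. The completeness proof is algebraic and does not use their case analysis.

Our second result, Theorem~\ref{thm:reduction}, serves the analysis of a study. It produces a graph on the informative variables whose g-formula identifies the effect and is efficient under the original model.

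\section{Motivation}\label{sec:motivation}

Consider a two-period study with treatments $A_1,A_2$, outcome $Y$ and edges
\[
L_0\to M\to L_1\to Y,\qquad A_1\to M,\quad A_1\to L_1,\qquad M\to A_2\to Y .
\]
The variable $M$ is affected by the first treatment and confounds the second. The mean outcome under the regime $(a_1,a_2)$ is
\begin{equation}\label{eq:mot}
\sum_{l_0,m,l_1}\E(Y\mid l_1,a_2)\,p(l_1\mid a_1,m)\,p(m\mid a_1,l_0)\,p(l_0).
\end{equation}
Put $b(L_1)=\E(Y\mid L_1,a_2)$, $\bar b(M)=\E\{b(L_1)\mid a_1,M\}$ and $q(m)=\sum_{l_0}p(m\mid a_1,l_0)p(l_0)$. By Lemma~\ref{lem:eif} below, the part of the efficient influence function that contains $M$ is
\[
\I(A_1=a_1)\left[\frac{\bar b(M)-\E\{\bar b(M)\mid a_1,L_0\}}{p(a_1\mid L_0)}
+\frac{q(M)}{p(a_1,M)}\{b(L_1)-\bar b(M)\}\right].
\]
Since $A_1$ is independent of $L_0$, both weights equal $1/p(a_1)$ and $M$ cancels. Thus a time-dependent confounder can be uninformative. We shall see that
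\begin{equation}\label{eq:mot2}
\sum_{l_0,l_1}\E(Y\mid l_1,a_2)\,p(l_1\mid a_1,l_0)\,p(l_0)
\end{equation}
is as efficient as \eqref{eq:mot}.

Two small changes destroy the cancellation. If the edge $L_0\to A_1$ is added, the second weight varies with $M$. If instead $A_2$ is assigned by a rule that reads $L_0$, then $M$ is needed although the rule does not read it. A rule that reads $L_1$ does no harm. What matters is that the region $\{L_0,M\}$ communicates with the rest of the system only through $A_1$ and $L_1$, and does so in the same way with and without the intervention. Section~\ref{sec:uninfo} makes this precise.

\section{Technical background}

\subsection{Relation to optimal adjustment}

We compare all regular asymptotically linear estimators under the Bayesian network model. Work on optimal adjustment compares the narrower class of adjustment estimators. That comparison has been made for time-dependent treatments by Rotnitzky and Smucler (2020) and Adenyo et al.\ (2024), for dynamic point exposures by Smucler et al.\ (2022), and for the effect on the treated by Okubo (2026). For the last of these effects, Okubo shows that the graph does not determine an optimal adjustment set. The set of informative variables, by contrast, turns out to be determined by the graph.

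\subsection{Bayesian network and vertex sets}

Let $\G$ be a directed acyclic graph on $V$. We write $\Pa(U)$ for the parents of $U$, $\Fa(U)=\{U\}\cup\Pa(U)$ for its family, and $\An(U)$ for its ancestors, including $U$. These notations extend to sets by taking unions. The moral graph joins two vertices if they belong to a common family.

Every state space is standard Borel and carries a $\sigma$-finite measure, which is counting measure if the space is discrete. We assume that it contains two disjoint sets of positive measure. The model $\M(\G)$ consists of the laws $P$ with density $\prod_{U}\theta_U$, where the \emph{kernel} $\theta_U$ is a conditional density of $U$ given $\Pa(U)$. Put
\[
\Pi_Uv=\E\{v\mid\Fa(U)\}-\E\{v\mid\Pa(U)\}.
\]
The tangent space of $\M(\G)$ is the orthogonal sum of the ranges of the projections $\Pi_U$ (Rotnitzky and Smucler, 2020).

\subsection{Target graph and the g-formula}

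The following definition combines the node splitting of Richardson and Robins (2013) with the edge interventions of Shpitser and Tchetgen Tchetgen (2016).

\begin{definition}[Target graph]
A target graph is a directed acyclic graph $\HH$ with three kinds of vertices.
\begin{enumerate}[(i)]
\item \emph{Settings} are discrete vertices without parents, whose values are fixed by the analyst.
\item \emph{Rules} are discrete vertices with a known kernel given their parents, which are called inputs.
\item \emph{Copies.} Each $U$ in a set $D\subseteq V$ of \emph{active} variables has one copy $U^\circ$, with the state space and kernel of $U$. The parents of $U^\circ$ correspond one-to-one to those of $U$. The parent that corresponds to $T$ is either $T^\circ$, or a setting or rule with the state space of $T$.
\end{enumerate}
A vertex \emph{represents} $T$ if it is $T^\circ$ or corresponds to $T$ as in (iii). No vertex represents two variables.
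\end{definition}

Let $Q_a$ be the law of the vertices of $\HH$ when the vector of settings is $a$. Fix an active outcome $Y$, a real function $f$, a finitely supported weight function $\kappa$, and a possibly empty set $Z$ of discrete copies with a value $z$. Our target is
\begin{equation}\label{eq:target}
\psi=\sum_a\kappa(a)\,\E_{Q_a}\{f(Y^\circ)\mid Z=z\}.
\end{equation}
Under the usual causal assumptions for each case, \eqref{eq:target} is the identifying formula for the following effects.
\begin{itemize}
\item \emph{Static time-varying regimes.} Each treatment is replaced by a setting. A point mass $\kappa$ gives an interventional mean, and other weights give contrasts.
\item \emph{Dynamic and randomized regimes.} Treatments are replaced by rules. The inputs of the rule for $A$ may include its natural value $A^\circ$.
\item \emph{Path-specific effects.} Different children of a treatment read different settings. This is the edge g-formula, and it includes the pure direct effect.
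\item \emph{The effect on the treated.} The children of $A$ read a setting, $Z=\{A^\circ\}$, $z=1$, and $\kappa(1)=-\kappa(0)=1$. Effects within strata of discrete baseline covariates are obtained similarly.
\end{itemize}

Call $Y^\circ$ and the vertices of $Z$ \emph{terminal}. An assignment of values to all vertices of $\HH$ is \emph{admissible} if its settings lie in the support of $\kappa$ and it has $Z=z$.

\begin{assumption}\label{as:normal}
\begin{enumerate}[(i)]
\item The weight $\kappa$ is not zero and $f$ is not almost everywhere constant. The vertex $Y^\circ$ is the only representative of $Y$, has no children, and is not in $Z$. Every vertex of $\HH$ is an ancestor of a terminal vertex.
\item Any two distinct representatives of the same variable take different values in some admissible assignment.
\item No rule is an ancestor of $Z$. Every setting that is an ancestor of $Z$ is constant on the support of $\kappa$.
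\item When $Z$ and the settings are deleted from the moral graph of $\HH$, the component of $Y^\circ$ meets the family of every copy.
\end{enumerate}
\end{assumption}

In substance, this excludes trivial targets and requires that the conditioning event be affected by neither the intervention nor the outcome. The rest is a normalization that does not change $\psi$. Vertices that are not ancestors of a terminal vertex are deleted, and $\kappa$ is summed over any deleted settings. Representatives that violate (ii) are merged. The kernel of a copy that violates (iv) cancels from the conditional mean; such a copy is deleted if it is outside $Z$, and otherwise becomes a setting fixed at its value in $z$. When $Z$ is empty, (iii) and (iv) are automatic.

\begin{assumption}[Positivity]\label{as:pos}
Whenever $\kappa(a)\ne0$, we have $Q_a(Z=z)>0$ and $\E_{Q_a}f(Y^\circ)^2<\infty$, and for each $U\in D$ the law of $\Pa(U^\circ)$ under $Q_a$ has a bounded density with respect to the law of $\Pa(U)$ under $P$.
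\end{assumption}

For static regimes, the density condition holds if the probability of each assigned treatment level, given the parents of that treatment, is bounded away from zero. From now on we consider only laws and rules that satisfy Assumption~\ref{as:pos}.

\subsection{Efficient influence function and uninformative variables}

Fix $a_0$ in the support of $\kappa$, and define signed measures for the vertices of $\HH$ by
\[
d\lambda_1=f(Y^\circ)\,\I(Z=z)\sum_a\kappa(a)\,dQ_a,\qquad d\lambda_0=\I(Z=z)\,dQ_{a_0}.
\]
Let $\nu_i$ be the total mass of $\lambda_i$. By Assumption~\ref{as:normal}(iii), $\psi=\nu_1/\nu_0$. We write $\varphi[\gamma]$ for the efficient influence function of a functional $\gamma$ under $\M(\G)$. The next lemma is a routine extension of Theorem~7 of Rotnitzky and Smucler (2020).

\begin{lemma}\label{lem:eif}
For $i=0,1$ and $U\in D$, let $h_{i,U}$ be the density of the $\Fa(U^\circ)$-margin of $\lambda_i$ with respect to the $\Fa(U)$-margin of $P$. Then
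\[
\varphi[\nu_i]=\sum_{U\in D}\varphi_U[\nu_i],\qquad \varphi_U[\nu_i]=h_{i,U}-\E\{h_{i,U}\mid\Pa(U)\}.
\]
Consequently $\varphi[\psi]=\sum_{U\in D}\varphi_U[\psi]$, where $\varphi_U[\psi]=(\varphi_U[\nu_1]-\psi\varphi_U[\nu_0])/\nu_0$.
\end{lemma}

We follow Guo et al.\ (2023) in making the next definition, adding only the quantifier over rules.

\begin{definition}
The complement of $V'\subseteq V$ is \emph{uninformative} if, for every $P\in\M(\G)$ and all kernels for the rules, $\psi$ is determined by the $V'$-margin of $P$ and $\varphi[\psi]$ is almost surely a function of $V'$. A minimal such $V'$ is an \emph{irreducible informative set}.
\end{definition}

If $\HH$ has no rules, this definition concerns one scalar parameter. To see its operational meaning, write $\varphi=\varphi[\psi]$, and let $\tilde\varphi$ be the influence function of a regular asymptotically linear estimator that does not use a variable $X$. Since $\tilde\varphi-\varphi$ is orthogonal to $\varphi$,
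\begin{equation}\label{eq:loss}
\var\tilde\varphi-\var\varphi=\E(\tilde\varphi-\varphi)^2\ge\E\big[\varphi-\E(\varphi\mid V\setminus\{X\})\big]^2 .
\end{equation}
Omitting $X$ therefore causes a strict loss at every law where $\varphi$ depends on $X$.

\section{Characterizing the uninformative variables}\label{sec:uninfo}

\subsection{Sealed regions}

By Lemma~\ref{lem:eif}, variables outside $D\cup\Pa(D)$ are uninformative. Any other variable $X$ occurs only in its own term, if it is active, and in the terms of its active children. Given an active child $C$ of $X$, define three sets in $\G$:
\begin{itemize}
\item the \emph{boundary} $B=\Fa(C)\setminus\{X\}$;
\item the \emph{interior} $J$, which is the component of $X$ after $B$ is deleted from the moral graph of the subgraph induced by $\An(C)$;
\item the \emph{region} $R=\{U\in\An(C):\Fa(U)\cap J\ne\emptyset\}$.
\end{itemize}
Families are complete in the moral graph, so $J\cup\{C\}\subseteq R$ and $\Fa(R)=J\cup B$. In the terminology of Shachter (1998), $R$ indexes the kernels that are requisite for the law of $X$ given $B$.

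\begin{definition}\label{def:sealed}
The pair $(X,C)$ is \emph{sealed} if the following hold.
\begin{enumerate}[(S1)]
\item $R\subseteq D$, and no variable has two different representatives in $\bigcup_{U\in R}\Fa(U^\circ)$.
\item For each $T\in J$, the copy $T^\circ$ is not terminal, and all its children in $\HH$ are copies of variables in $R$.
\end{enumerate}
\end{definition}

Condition (S1) says that the region is reproduced unchanged in $\HH$. Condition (S2) says that its interior reaches the rest of $\HH$ only through the boundary.

\begin{lemma}\label{lem:box}
Let $(X,C)$ be sealed and $i\in\{0,1\}$. The margin of $\lambda_i$ on the representatives of $J\cup B$ in (S1) has a density $u_i$ with respect to the law of $J\cup B$ under $P$, and $u_i$ is a function of $B$ alone. Hence
\[
\nu_i=\E u_i,\qquad \varphi_U[\nu_i]=\Pi_Uu_i\quad(U\in R).
\]
For finite state spaces and positive kernels, $u_i$ does not involve the kernels of $R$.
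\end{lemma}

\subsection{Graphical criterion}

\begin{definition}\label{def:removable}
Let $C_1,\dots,C_m$ be the active children of $X$ in topological order, and put $C_0=X$. The variable $X$ is \emph{removable} if $m\ge1$, the pair $(X,C_m)$ is sealed, and
\begin{equation}\label{eq:nested}
C_{t-1}\in\Pa(C_t)\subseteq\Fa(C_{t-1})\qquad(t=1,\dots,m).
\end{equation}
\end{definition}

The nesting condition \eqref{eq:nested} is taken from parts (ii)(a) and (ii)(b) of the W- and M-criteria of Guo et al.\ (2023), as is the idea that it makes consecutive terms cancel. Sealing replaces all of their d-separation conditions, and checking it takes one graph search.

\begin{lemma}\label{lem:cancel}
If $X$ is removable, then $\sum_{t=0}^m\varphi_{C_t}[\nu_i]=u_i-\E\{u_i\mid\Pa(X)\}$ for $i=0,1$. In particular, this sum does not involve $X$.
\end{lemma}

Our first main result shows that no other cancellation occurs.

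\begin{theorem}[Irreducible informative variables]\label{thm:criterion}
Under Assumption~\ref{as:normal}, the unique irreducible informative set for $\psi$ under $\M(\G)$ is
\[
V^*=V^*(\G,\HH)=\{X\in D\cup\Pa(D):X\text{ is not removable}\}.
\]
More precisely, the following hold.
\begin{enumerate}[(i)]
\item For every law and all rules, $\psi$ is determined by the $V^*$-margin of $P$, and $\varphi[\psi]$ is almost surely a function of $V^*$.
\item For each $X\in V^*$, there are a law and rules for which $\varphi[\psi]$ is not almost surely a function of $V\setminus\{X\}$.
\item Suppose all state spaces are finite. For Lebesgue-almost every choice of the kernels of $\G$ and of the rules, $\varphi[\psi]$ depends on every variable in $V^*$. For almost every $P\in\M(\G)$ and each $X\in V^*$, it also depends on $X$ for some deterministic choice of the rules.
\end{enumerate}
\end{theorem}

The proof is in Appendices~\ref{app:complete} and~\ref{app:main}. For ordinary treatment regimes the criterion simplifies.

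\begin{corollary}\label{cor:regime}
Suppose Assumption~\ref{as:normal} holds with $Z$ empty, no treatment has a copy, each treatment has at most one representative, and all other variables are represented only by their copies. Then an active variable $X$ is uninformative if and only if $m\ge1$, \eqref{eq:nested} holds, and the sets $J$ and $R$ of the pair $(X,C_m)$ satisfy:
\begin{enumerate}[(a)]
\item $R$ contains no treatment;
\item no variable in $J$ is read by a rule or has a child in $D\setminus R$.
\end{enumerate}
Every treatment in $\Pa(D)$ is informative. For static regimes, $V^*$ is the same for all treatment levels and all nonzero contrasts of the treatments in $\Pa(D)$.
\end{corollary}

\begin{proof}
Every member of $R\setminus\{C_m\}$ has a child in $R$, and every parent of an active variable is either active or a treatment. So (S1) is equivalent to (a). Given (a), no member of $J$ is $Y$, since $Y$ has no active child, and (S2) reduces to (b). Treatments are not active and hence not removable. Finally, $V^*$ does not involve $\kappa$.
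\end{proof}

With one treatment and a static intervention, uniqueness shows that $V^*$ is the set in Theorem~1 of Guo et al.\ (2023).

\section{Graph reduction and the efficient irreducible g-formula}

\subsection{Eliminating one variable}

Let $X$ be removable, with active children $C_1,\dots,C_m$. Define a graph $\G'$ on $V$ by changing the following parent sets only:
\[
\Pa'(C_t)=\Pa(X)\cup\{C_1,\dots,C_{t-1}\},\qquad \Pa'(X)=\Pa(X)\cup\{C_1,\dots,C_m\}.
\]
Define $\HH'$ by deleting $X^\circ$ and giving $C_t^\circ$ the parents $\Pa(X^\circ)\cup\{C_1^\circ,\dots,C_{t-1}^\circ\}$. This operation is a sequence of arc reversals (Shachter, 1986), and it acts on the children of $X$ as the projection of Guo et al.\ (2023) does. We keep $X$ in $\G'$ for the moment because it may be a parent of several treatments. It is neither active nor a parent of an active variable there.

\begin{lemma}\label{lem:elim}
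The graph $\HH'$ is a target graph for the directed acyclic graph $\G'$, and it inherits parts (i) and (ii) of Assumption~\ref{as:normal}. Every $P\in\M(\G)$ belongs to $\M(\G')$. At such a law, $\nu_0$, $\nu_1$ and their efficient influence functions are the same for $(\G',\HH')$ as for $(\G,\HH)$.
\end{lemma}

\begin{lemma}\label{lem:persist}
Under parts (i) and (ii) of Assumption~\ref{as:normal}, $V^*(\G',\HH')=V^*(\G,\HH)$.
\end{lemma}

\subsection{Graph reduction algorithm and properties of the reduced graph}

\noindent\textbf{Algorithm 1.}
\begin{enumerate}
\item While the current pair of graphs has a removable variable, eliminate it as above. Call the final target graph $\HH^*$ and its set of active variables $D^*$.
\item Fix a topological order of the final graph on $V$, and delete all variables outside $D^*\cup\Pa(D^*)$.
\item Keep the parents of each variable in $D^*$. Give every other remaining variable all its remaining predecessors as parents. Call the result $\G^*$.
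\end{enumerate}

Each elimination removes an active variable, so the algorithm runs in time polynomial in the sizes of the two graphs.

\begin{theorem}\label{thm:reduction}
Under Assumption~\ref{as:normal}, the output of Algorithm~1 has the following properties for every $P\in\M(\G)$ and all rules.
\begin{enumerate}[(i)]
\item $\G^*$ is a directed acyclic graph on $V^*$, and the $V^*$-margin of $P$ lies in $\M(\G^*)$.
\item The g-formula $\nu_1/\nu_0$ of $(\G^*,\HH^*)$, evaluated at this margin, equals $\psi$.
\item The efficient influence functions under $\M(\G^*)$ and $\M(\G)$ agree almost surely.
\item Regard the g-formula of $(\G^*,\HH^*)$ as a functional on the nonparametric model. Its influence function at $P$ is $\varphi[\psi]$.
\end{enumerate}
\end{theorem}

The reduced formula is thus efficient. It is irreducible by Theorem~\ref{thm:criterion} and \eqref{eq:loss}. For finite state spaces and positive $P$, the delta method shows that its empirical plug-in estimator attains the variance bound of the original model.

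For a single treatment, Guo et al.\ also show that their reduced graph represents the marginal model exactly. Example~\ref{ex:bell} shows that this is impossible with two treatments, so in general the inclusion in (i) cannot be made an equality of models.

\section{Examples}

\begin{example}[Time-dependent confounding]
In Section~\ref{sec:motivation}, the only active child of $M$ is $L_1$, and \eqref{eq:nested} holds. Here $B=\{A_1,L_1\}$, $J=\{L_0,M\}$ and $R=\{L_0,M,L_1\}$. By Corollary~\ref{cor:regime}, $M$ is uninformative, and Algorithm~1 returns \eqref{eq:mot2}. The edge $L_0\to A_1$ would put $A_1$ into $R$, against (a). A rule that reads $L_0$ violates (b), whereas a rule that reads $L_1$ does not.
\end{example}

\begin{example}[Pure direct effect]
Take $A\to M_1\to M_2\to Y$ with $A\to M_2$ and $A\to Y$. Both mediators are removable for the total effect. For the pure direct effect, the two mediators read one setting and $Y^\circ$ reads another. Then $M_1$ is still removable, but $(M_2,Y)$ violates (S1). An efficient irreducible formula is
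\[
\sum_{m_2}\{\E(Y\mid A=1,m_2)-\E(Y\mid A=0,m_2)\}\,p(m_2\mid A=0).
\]
\end{example}

\begin{example}[Effect on the treated]
The motivating graph of Guo et al.\ (2023) is
\[
W_1\to W_2\to W_4\leftarrow W_3,\qquad W_4\to I_1\to A\to Y,\qquad W_4\to O_1\to Y .
\]
For an interventional mean, $W_1$, $W_4$ and $I_1$ are uninformative. For the effect on the treated, all variables are active and only $W_1$ is removable. The children of $W_4$ are not nested. The pair $(I_1,A)$ violates (S2), because its interior contains $W_4$, whose child $O_1$ is outside the region. So the instrument $I_1$ is informative for this effect.
\end{example}

\begin{example}[Individual rules]\label{ex:rule}
Let $X,L_1,L_2,L_3,A,Y$ be binary, with edges $X\to L_1$, $X\to L_2$ and $A\to Y$ only. The rule that assigns $L_1$ if $L_3=1$, and $L_2$ otherwise, has value
\[
\sum_a\E(Y\mid a)\{P(L_3=1)P(L_1=a)+P(L_3=0)P(L_2=a)\}.
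\]
None of these factors has an efficient influence function that involves $X$. The rule that assigns $L_1L_2L_3$ has the same inputs, but its value involves $P(L_1=L_2=1)$. The efficient influence function of this probability is, up to a constant, $L_1p_2(X)+L_2p_1(X)-p_1(X)p_2(X)$ with $p_j(X)=\E(L_j\mid X)$. So $X$ is informative for the second rule and not for the first, although both rules depend on all three inputs. The quantifier over rules in Theorem~\ref{thm:criterion} is therefore unavoidable.
\end{example}

\begin{example}[Marginal model]\label{ex:bell}
Take $L_1\to A_1\leftarrow U\to A_2\leftarrow L_2$, with edges from $L_1,L_2,A_1,A_2$ to $Y$. For a joint intervention on $A_1$ and $A_2$, only $U$ is uninformative. In the marginal model, $L_1$ is independent of $A_2$ and $L_2$ is independent of $A_1$. No conditioning set separates $L_1$ from $A_1$, $A_1$ from $A_2$, or $A_2$ from $L_2$. A directed acyclic graph for this model would need both $L_1\to A_1\leftarrow A_2$ and $A_1\to A_2\leftarrow L_2$, which is impossible.
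\end{example}

\section{Concluding remarks}

For all targets of the form \eqref{eq:target} that satisfy Assumption~\ref{as:normal}, the informative variables can be read from the causal graph and the target graph. We have not treated conditioning on events affected by the intervention, or interventions that are themselves functions of the unknown law. For continuous variables, we have identified the efficient influence function but have not studied the nuisance estimation needed to attain the bound.

The main remaining problem is hidden variables. Theorem~\ref{thm:reduction} still applies when all of them lie outside $V^*$. Otherwise our argument does not apply, since it relies on the decomposition of the tangent space by families. See Nabi et al.\ (2026) for recent work on tangent spaces in that setting.

\section*{References}
\begingroup\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
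\item Adenyo, D., Schnitzer, M. E., Berger, D., Guertin, J. R. and Talbot, D. (2024). Efficient adjustment sets for time-dependent treatment effect estimation in nonparametric causal graphical models. arXiv:2410.01000.
\item Evans, R. J. (2016). Graphs for margins of Bayesian networks. \emph{Scand. J. Statist.} 43, 625--648.
\item Geiger, D., Verma, T. and Pearl, J. (1990). Identifying independence in Bayesian networks. \emph{Networks} 20, 507--534.
\item Guo, F. R., Perkovi\'c, E. and Rotnitzky, A. (2023). Variable elimination, graph reduction and the efficient g-formula. \emph{Biometrika} 110, 739--761. arXiv:2202.11994.
\item Henckel, L., Perkovi\'c, E. and Maathuis, M. H. (2022). Graphical criteria for efficient total effect estimation via adjustment in causal linear models. \emph{J. R. Statist. Soc. B} 84, 579--599.
\item Lauritzen, S. L. (1996). \emph{Graphical Models}. Oxford University Press.
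\item Meek, C. (1995). Strong completeness and faithfulness in Bayesian networks. \emph{Proc. 11th Conf. Uncertainty in Artificial Intelligence}. arXiv:1302.4973.
\item Nabi, R., Guo, A. and Liu, L. (2026). Toward a semiparametric efficiency theory under equality constraints in nested Markov models. arXiv:2608.24602.
\item Okubo, S. (2026). Optimal covariate adjustment beyond the average treatment effect: treated-population and overlap-weighted estimands. arXiv:2609.11222.
\item Richardson, T. S. and Robins, J. M. (2013). Single world intervention graphs (SWIGs). Working Paper 128, Center for Statistics and the Social Sciences, University of Washington.
\item Robins, J. M. (1986). A new approach to causal inference in mortality studies with a sustained exposure period. \emph{Math. Modelling} 7, 1393--1512.
\item Rotnitzky, A. and Smucler, E. (2020). Efficient adjustment sets for population average causal treatment effect estimation in graphical models. \emph{J. Mach. Learn. Res.} 21(188), 1--86.
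\item Shachter, R. D. (1986). Evaluating influence diagrams. \emph{Oper. Res.} 34, 871--882.
\item Shachter, R. D. (1998). Bayes-ball: the rational pastime. \emph{Proc. 14th Conf. Uncertainty in Artificial Intelligence}.
\item Shpitser, I. and Tchetgen Tchetgen, E. (2016). Causal inference with a graphical hierarchy of interventions. \emph{Ann. Statist.} 44, 2433--2466.
\item Smucler, E., Sapienza, F. and Rotnitzky, A. (2022). Efficient adjustment sets in causal graphical models with hidden variables. \emph{Biometrika} 109, 49--65.
\end{list}
\endgroup

\appendix
\bigskip
\noindent Appendix~\ref{app:sound} proves Lemmas~\ref{lem:eif}--\ref{lem:elim}. Appendix~\ref{app:complete} proves completeness for finite state spaces. Appendix~\ref{app:main} deduces Lemma~\ref{lem:persist} and the two theorems.

\section{Soundness of the criterion}\label{app:sound}

The arguments in this appendix apply to each of $\lambda_0$ and $\lambda_1$, so we drop the index $i$. They do not use parts (iii) and (iv) of Assumption~\ref{as:normal}.

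\subsection{Proof of Lemma~\ref{lem:eif}}

Since $U$ and $U^\circ$ have the same kernel, the bounded density in Assumption~\ref{as:pos} is also the density ratio of the two families. The function $h_U$ is a finite sum of such ratios, each multiplied by a $Q_a$-conditional expectation of a square-integrable variable. Hence $h_U\in L_2(P)$.

Replace $\theta_U$ by $\theta_U(1+\varepsilon s)$, where $s$ is bounded and in the range of $\Pi_U$. If $U\notin D$, then $\nu$ is unchanged. If $U\in D$, the kernel occurs once in $\HH$, and $\nu$ changes by
\[
\varepsilon\int s\,d\lambda=\varepsilon\,\E(h_Us)=\varepsilon\,\E(\varphi_Us).
\]
These scores span a dense subspace of the tangent space, and $\varphi_U$ lies in the range of $\Pi_U$. This proves the formula for $\nu$. The formula for $\psi$ follows from the chain rule. \qed

\subsection{Proof of Lemma~\ref{lem:box}}

Put $F=\prod_{U\in R}\theta_U$, a function of $J\cup B$. No kernel of a variable in $\An(C)\setminus R$ involves $J$. Integrating over $\An(C)\setminus(J\cup B)$ therefore shows that $J\cup B$ has density $F\,O_P$ under $P$, where $O_P$ is a function of $B$.

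By (S1), the copies of $R$ contribute the same product $F$ to $\lambda$. By (S2), no other factor of $\lambda$ involves a copy of a variable in $J$. So the corresponding margin of $\lambda$ has density $F\,O_\lambda$, where $O_\lambda$ is a function of $B$.

Since $B\subseteq\Fa(C)$, Lemma~\ref{lem:eif} shows that the margin of $\lambda$ on the representatives of $B$ has a square-integrable density $u$ with respect to the law of $B$. Thus $uO_P=O_\lambda$ almost everywhere on the set where the integral of $F$ over $J$ is positive. It follows that $uFO_P=FO_\lambda$ almost everywhere, which is the first claim. Taking margins gives $\nu=\E u$ and $h_U=\E\{u\mid\Fa(U)\}$ for $U\in R$. In the finite positive case $u=O_\lambda/O_P$, and neither factor contains a kernel of $R$. \qed

\subsection{Proof of Lemma~\ref{lem:cancel}}

By \eqref{eq:nested}, every $C_t$ is an ancestor of $C_m$, and so lies in $R$. Put $w_m=u$ and $w_{t-1}=\E\{w_t\mid\Pa(C_t)\}$ for $t=m,\dots,0$. Then $w_t$ is a function of $\Fa(C_t)$ for $t\ge0$, again by \eqref{eq:nested}.

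The set $\Pa(X)\cup\{C_0,\dots,C_{t-1}\}$ contains $\Pa(C_t)$ and no descendant of $C_t$. The local Markov property and backward induction give
\[
w_t=\E\{u\mid\Pa(X),C_0,\dots,C_t\}\qquad(t=-1,0,\dots,m).
\]
Hence $\E\{u\mid\Fa(C_t)\}=w_t$ and $\E\{u\mid\Pa(C_t)\}=w_{t-1}$. By Lemma~\ref{lem:box}, $\varphi_{C_t}[\nu]=w_t-w_{t-1}$, and the sum telescopes. \qed

\subsection{Proof of Lemma~\ref{lem:elim}}

Put $K=\{C_0,\dots,C_m\}$. In both $\G$ and $\G'$, the parents of $K$ outside $K$ are the variables in $\Pa(X)$, and none of these is a descendant of $K$ in $\G$. Within $K$, the graph $\G'$ follows the order $C_1,\dots,C_m,X$. So $\G'$ is acyclic. The product $\prod_t\theta_{C_t}$ is the conditional density of $K$ given $\Pa(X)$. Refactorizing it in the new order shows that $P\in\M(\G')$.

By (S1) and (S2), $X^\circ$ is the only representative of $X$, it is not terminal, and its children are $C_1^\circ,\dots,C_m^\circ$. Passing to $\HH'$ preserves all ancestral relations among the other vertices. So $\HH'$ is a target graph and inherits Assumption~\ref{as:normal}(i) and (ii). The same refactorization shows that its law is the margin of $Q_a$ without $X^\circ$. The density ratio for $\Pa'(C_t)$ equals that for $\Pa(X)$, so Assumption~\ref{as:pos} is preserved.

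Consequently $\nu$ is unchanged, and so are the terms $\varphi_U[\nu]$ with $U\notin K$. Since $\Pa(X)\cup K\subseteq J\cup B$, Lemma~\ref{lem:box} shows that the new term for $C_t$ is
\[
\E\{u\mid\Pa(X),C_1,\dots,C_t\}-\E\{u\mid\Pa(X),C_1,\dots,C_{t-1}\}.
\]
As $B\subseteq\Pa(X)\cup\{C_1,\dots,C_m\}$, these terms add up to $u-\E\{u\mid\Pa(X)\}$. This is the sum in Lemma~\ref{lem:cancel}. \qed

\section{Completeness of the criterion}\label{app:complete}

In this appendix all state spaces are finite. The \emph{parameters} are the kernels of $\G$ and of the rules. Every quantity below is a rational function of them, and ``depends on $\theta_U$'' refers to this rational function. An affine change of $f$ changes $\psi$ by an invertible affine map, so we may assume that $f(y_0)=0$ and $f(y_1)=1$ for two values $y_0,y_1$.

\begin{proposition}\label{prop:complete}
Let $\gamma=\psi$ under Assumption~\ref{as:normal}, or let $\gamma=\nu_1$ under parts (i) and (ii) of that assumption. If $X\in D\cup\Pa(D)$ and $\varphi[\gamma]$ is free of $X$ for all positive parameters, then $X$ is removable.
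\end{proposition}

We first collect some tools, then prove sealing, and then nesting.

\subsection{Dependence on kernels}

We use two published facts. First, $L_1$ and $L_2$ are d-separated by $L_3$ if and only if $L_3$ separates them in the moral graph of the subgraph induced by $\An(L_1\cup L_2\cup L_3)$ (Lauritzen, 1996, Proposition~3.25). Second, in a Bayesian network with finite state spaces of size at least two, almost every choice of kernels gives a law whose only conditional independences are the d-separations (Meek, 1995, Theorem~7). The following consequence is essentially due to Geiger et al.\ (1990).

\begin{lemma}\label{lem:requisite}
In such a network, let $L$ and $S$ be disjoint sets and let $U\in\An(L\cup S)$. Delete $S$ from the moral graph of the subgraph induced by $\An(L\cup S)$. If some component meets both $L$ and $\Fa(U)$, then $P(L=l\mid S=s)$ depends on $\theta_U$ for every $l$ and $s$.
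\end{lemma}

\begin{proof}
Add a binary vertex whose only edge points to $U$. It is d-connected to $L$ given $S$, so it is dependent on $L$ given $S$ under some positive law. Conditioning on its two values gives two laws in the original model that differ only in $\theta_U$, and that disagree on some $P(L=l\mid S=s)$. Relabelling the values of the variables gives the claim for every $l,s$.
\end{proof}

The polynomial $\nu_1$ is a sum over assignments $v$ to all vertices of $\HH$. The term for $v$ is the weight $\kappa(v)f(v_{Y^\circ})\I(v_Z=z)$ times the product of all kernels, where $\kappa(v)$ means $\kappa$ evaluated at the settings of $v$. The polynomial $\nu_0$ has the same form with weight $\I(v\text{ has settings }a_0)\I(v_Z=z)$.

For $C\in D$, let $g_i(c,s)$ be the sum for $\nu_i$ restricted to $\Fa(C^\circ)=(c,s)$, with the factor $\theta_C$ omitted. Writing $P(s)$ for $P\{\Pa(C)=s\}$, we have
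\begin{equation}\label{eq:hg}
h_{i,C}(c,s)=g_i(c,s)/P(s).
\end{equation}
Neither $g_i$ nor $P(s)$ involves $\theta_C$, and $g_i$ is affine in each other kernel.

Fix an admissible assignment $\xi$ with $\xi_{Y^\circ}=y_1$. For each copy and rule choose a \emph{failure value} different from its value in $\xi$, taking $y_0$ for $Y^\circ$. The \emph{matching kernel} of a vertex returns its value in $\xi$ if its parents agree with $\xi$, and returns the failure value otherwise. Its \emph{failing kernel} always returns the failure value. The two kernels differ in exactly one row.

\begin{lemma}\label{lem:match}
Suppose every copy and rule has its matching or its failing kernel. Then no assignment other than $\xi$ contributes to $\nu_1$. The same holds for $g_1(c,\xi_{\Pa(C^\circ)})$ when $c$ is $\xi_{C^\circ}$ or the failure value of $C^\circ$.
\end{lemma}

\begin{proof}
Suppose $v\ne\xi$ contributes, and take the last vertex, in a topological order of $\HH$, at which $v$ and $\xi$ disagree. It is not in $Z$, since $v_Z=z$. It is not $Y^\circ$, since $v_{Y^\circ}\in\{y_0,y_1\}$ and $f(y_0)=0$. So it has a child. In the case of $g_1$ this child is not $C^\circ$, whose parents are held at $\xi$. The child therefore takes its failure value, which is a later disagreement.
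\end{proof}

\begin{lemma}\label{lem:depends}
The functional $\gamma$ of Proposition~\ref{prop:complete} depends on $\theta_U$ for every $U\in D$.
\end{lemma}

\begin{proof}
If all kernels are matching, then $\nu_1=\kappa(\xi)\ne0$. If $\theta_U$ is changed to its failing kernel, then $\nu_1=0$. This settles the case $\gamma=\nu_1$.

For $\gamma=\psi$, use positive kernels on $\An(Z)$ and matching kernels elsewhere. Let $L$ be the set of copies in $\An(Z)\setminus Z$ that have a child outside $\An(Z)$. Every vertex outside $\An(Z)$ has a directed path to $Y^\circ$ that stays outside $\An(Z)$, and failure propagates along this path. Together with Assumption~\ref{as:normal}(iii), this gives
\[
\psi=\kappa(\xi)\,Q_{a_0}(L=\xi_L\mid Z=z)\ne0 .
\]
If $U^\circ\notin\An(Z)$, changing $\theta_U$ to its failing kernel makes $\psi$ zero.

If $U^\circ\in\An(Z)$, Assumption~\ref{as:normal}(iv) gives a moral path from $Y^\circ$ to $\Fa(U^\circ)$ that avoids $Z$ and the settings. Consider the last edge of this path that is not in the moral graph of the subgraph induced by $\An(Z)$. It lies in the family of a vertex outside $\An(Z)$, so its later endpoint is in $L$. Lemma~\ref{lem:requisite}, applied to the network on $\An(Z)$ with its settings held fixed, shows that the displayed probability depends on $\theta_U$.
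\end{proof}

\subsection{Necessity of sealing}

\begin{lemma}\label{lem:sealed}
Under the hypotheses of Proposition~\ref{prop:complete}, let $C$ be an active child of $X$ such that $X$ and $C$ have no common active child. Then $(X,C)$ is sealed.
\end{lemma}

\begin{proof}
\emph{Step 1: a mixed difference.} Fix values $c\ne c'$ of $C$ and put $d_i(s)=g_i(c,s)-g_i(c',s)$. Write $s=(x,b)$, where $x$ is the value of $X$ and $b$ is that of $\Pa(C)\setminus\{X\}$. The only term of $\varphi[\gamma]$ that involves both $X$ and $C$ is $\varphi_C[\gamma]$. Hence $\varphi_C[\gamma](c,s)-\varphi_C[\gamma](c',s)$ is free of $x$.

If $\gamma=\nu_1$, then \eqref{eq:hg} shows that $d_1(s)/P(s)$ is free of $x$. If $\gamma=\psi$, it shows that
\[
\Delta(d_1/P)=\psi\,\Delta(d_0/P),
\]
where $\Delta$ is the difference between any two values of $x$. Neither difference involves $\theta_C$, whereas $\psi$ depends on $\theta_C$ by Lemma~\ref{lem:depends}. So both differences vanish identically. In either case, with $d=d_1$, the ratio $d(x,b)/P(x,b)$ is free of $x$.

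\emph{Step 2: a factorization.} Let $N(x,b)$ be the sum of $\prod_{U\in R\setminus\{C\}}\theta_U$ over the values of $J\setminus\{X\}$. As in Lemma~\ref{lem:box}, $P(x,b)$ is $N(x,b)$ times a factor that is free of $x$. Step 1 therefore gives
\begin{equation}\label{eq:factor}
d(x,b)=N(x,b)\,O(b)
\end{equation}
for a rational function $O(b)$ of the parameters.

We claim that $O(b)$ involves no kernel of $R$. This is clear for $\theta_C$. Let $U\in R\setminus\{C\}$, and let $+$ denote summation over $x$. By Lemma~\ref{lem:requisite},
\begin{equation}\label{eq:ratio}
N(x,b)/N(+,b)=P(x\mid b)\quad\text{depends on }\theta_U .
\end{equation}
View $N(x,b)$ and $N(+,b)$ as polynomials in the free coordinates of $\theta_U$, over the field of rational functions of the other parameters. They have degree at most one and are not proportional. So they are coprime, and at least one has degree one. Their products with $O(b)$ are $d(x,b)$ and $d(+,b)$, which are polynomials of degree at most one. Hence $O(b)$ is constant in $\theta_U$, as claimed.

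Setting the kernels of $R$ to uniform in \eqref{eq:factor} now shows that $O(b)$ is a polynomial. Thus \eqref{eq:factor} also holds for deterministic kernels.

\emph{Step 3: proof of (S1).} Fix an admissible $\xi$ with $\xi_{Y^\circ}=y_1$, and give all copies and rules their matching kernels. Take $c=\xi_{C^\circ}$, let $c'$ be the failure value of $C^\circ$, and take $s=(x,b)=\xi_{\Pa(C^\circ)}$. By Lemma~\ref{lem:match}, $d(s)=\kappa(\xi)\ne0$. So $N(s)>0$ and $O(b)\ne0$.

In particular $O(b)$ is not the zero polynomial. By \eqref{eq:factor} and \eqref{eq:ratio}, $d(x,b)/d(+,b)$ depends on $\theta_U$ for every $U\in R\setminus\{C\}$. Only active kernels occur in $d$, so $R\subseteq D$.

Since $N(s)>0$, there is an assignment $\eta$ to $(J\cup B)\setminus\{C\}$ that extends $s$ and at which all kernels of $R\setminus\{C\}$ equal one. Suppose that $\eta_{\Pa(U)}\ne\xi_{\Pa(U^\circ)}$ for some $U\in R\setminus\{C\}$. Replace $\theta_U$ by its failing kernel. This changes only the row $\xi_{\Pa(U^\circ)}$, so $N(s)$ stays positive, and $O(b)$ is unchanged. But now $d(s)=0$ by Lemma~\ref{lem:match}, contradicting \eqref{eq:factor}.

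Hence $\eta_{\Pa(U)}=\xi_{\Pa(U^\circ)}$, and so $\eta_U=\xi_{U^\circ}$, for all $U\in R\setminus\{C\}$. Also $\eta_{\Pa(C)}=\xi_{\Pa(C^\circ)}$ by the choice of $s$. Thus any two representatives of one variable in $\bigcup_{U\in R}\Fa(U^\circ)$ have the same value in $\xi$. The restriction $\xi_{Y^\circ}=y_1$ is immaterial, as $Y$ has only one representative. So this holds for every admissible $\xi$, and Assumption~\ref{as:normal}(ii) gives (S1).

\emph{Step 4: proof of (S2).} Let $T\in J$. Then $T$ has a child in $R$, and by (S1) the copy of that child is a child of $T^\circ$. In particular $T^\circ\ne Y^\circ$.

Let $\xi'$ differ from $\xi$ exactly at $T^\circ$. Give the variables in $R\setminus\{C\}$ matching kernels for $\xi'$, and keep the matching kernels for $\xi$ elsewhere. Put $s'=\xi'_{\Pa(C^\circ)}$. Since $T\notin B$, we have $s'=(x',b)$ with the same $b$. By (S1), the assignment $\xi'$ shows that $N(s')>0$. As $O(b)$ is unchanged, $d(s')\ne0$. So some assignment $v$ contributes to $g_1(c,s')$ or $g_1(c',s')$.

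Suppose $v\ne\xi'$, and consider the last vertex at which they disagree. If it is not $T^\circ$, the proof of Lemma~\ref{lem:match} gives a contradiction, because $\xi$ and $\xi'$ agree there. If it is $T^\circ$, the same proof applies with a child that is a copy of a variable in $R$. So $v=\xi'$.

If $T^\circ\in Z$, then $\xi'$ has weight zero. If $T^\circ$ has a child that is not a copy of a variable in $R$, that child still has its matching kernel for $\xi$, and this kernel vanishes at $\xi'$. Both cases contradict the fact that $\xi'$ contributes. This proves (S2).
\end{proof}

\subsection{Necessity of nesting}

Let $C_0=X$, and let $C_1,\dots,C_m$ be the active children of $X$, indexed by a topological order of $\G$. Define the operators
\[
\mathcal L_tv=\sum_{j=0}^t\Pi_{C_j}v-v .
\]
For $t\ge1$, say that the index $t$ is \emph{good} if there are functions $v_0,v_1$ of $\Fa(C_t)$ with the properties below. These functions may depend rationally on the parameters, but not on $\theta_{C_t}$, and $\E v_0>0$. With $\rho=\E v_1/\E v_0$ and $v=v_1-\rho v_0$, we require:
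\begin{enumerate}[(a)]
\item $\mathcal L_tv$ is free of $X$ for all positive parameters;
\item there are two values $s_0,s_1$ of $\Pa(C_t)$, differing exactly in $X$, such that for each $k\in\{0,1\}$ the function $c\mapsto v(c,s_k)$ is nonconstant for some positive parameters.
\end{enumerate}

\begin{lemma}\label{lem:nest}
If $t$ is good, there is $j<t$ with $C_j\in\Pa(C_t)\subseteq\Fa(C_j)$, and either $j=0$ or $j$ is good.
\end{lemma}

\begin{proof}
Put $S=\Pa(C_t)$, and let a bar denote conditional expectation given $S$. We have $\Pi_{C_t}v=v-\bar v$. For $j<t$, the local Markov property gives $\Pi_{C_j}v=\Pi_{C_j}\bar v$. Hence $\mathcal L_tv=\mathcal L_{t-1}\bar v$.

Fix two values of $V$ that differ only in $X$. For a function $\zeta$ of $S$, let $\ell(\zeta)$ be the difference between the values of $\mathcal L_{t-1}\zeta$ at these two points. The linear functional $\ell$ involves only the law of variables that precede $C_t$, so it does not involve $\theta_{C_t}$. By (a),
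\[
\ell(\bar v_1)=\rho\,\ell(\bar v_0).
\]
Differentiate this identity in the direction that moves mass from $c'$ to $c$ in row $s$ of $\theta_{C_t}$. Write $\I_s$ for the indicator of $S=s$, and put $\delta(s)=v(c,s)-v(c',s)$. The derivative of $\bar v_k$ is $\I_s\{v_k(c,s)-v_k(c',s)\}$, and that of $\rho$ is $P(s)\delta(s)/\E v_0$. We obtain
\[
\ell(\I_s)\,\delta(s)=P(s)\,\delta(s)\,\ell(\bar v_0)/\E v_0 .
\]
By (b), for each of $s=s_0$ and $s=s_1$ we can choose $c,c'$ so that $\delta(s)$ is not identically zero, and then cancel it. Therefore $\ell(\I_{s_1})/P(s_1)=\ell(\I_{s_0})/P(s_0)$ identically. The two points defining $\ell$ were arbitrary. So, for
\[
\zeta=\I_{s_1}-\{P(s_1)/P(s_0)\}\,\I_{s_0},
\]
the function $\mathcal L_{t-1}\zeta$ is free of $X$ for all positive parameters.

Now take the uniform law, under which the variables are independent, and use the orthogonal analysis-of-variance decomposition indexed by subsets of $V$. Here $\zeta=\I_{s_1}-\I_{s_0}$ is a product of nonconstant functions, one for each variable in $S$. So its component indexed by $S$ is not zero. The operator $\Pi_{C_j}$ keeps the components whose index set contains $C_j$ and is contained in $\Fa(C_j)$, and annihilates the others. Since $X\in S$ and $\mathcal L_{t-1}\zeta$ is free of $X$, some $\Pi_{C_j}$ with $j<t$ must keep the component indexed by $S$. That is, $C_j\in S\subseteq\Fa(C_j)$.

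Suppose $j\ge1$, and return to general parameters. The indicators $\I_{s_0}$ and $\I_{s_1}$ are functions of $\Fa(C_j)$, and we take them as the new $v_0$ and $v_1$. The new $v$ is then $\zeta$. For $l>j$ we have $\Pi_{C_l}\zeta=0$, because $\zeta$ is a function of variables that precede $C_l$. So $\mathcal L_j\zeta=\mathcal L_{t-1}\zeta$, which gives (a). For (b), restrict $s_0$ and $s_1$ to $S\setminus\{C_j\}$ and extend both in the same way to $\Pa(C_j)$. At either resulting value, $\zeta$ is a nonzero multiple of the indicator of one value of $C_j$. Hence $j$ is good.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:complete}}

Suppose $X$ has no active child. Then $X\in D$, and $\varphi_X[\gamma]$ is the only term that involves $X$. Being free of $X$ and centred given $\Pa(X)$, it is zero. So $\gamma$ does not depend on $\theta_X$, contrary to Lemma~\ref{lem:depends}. Thus $m\ge1$, and Lemma~\ref{lem:sealed} shows that $(X,C_m)$ is sealed. Let $R$ be its region.

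Next we show that every $C_t$ is an ancestor of $C_m$. If not, let $C$ be the last one that is not. A common active child of $X$ and $C$ would come later, so it would be an ancestor of $C_m$, and then $C$ would be one too. Hence Lemma~\ref{lem:sealed} applies to $C$, and (S1) for $(X,C)$ shows that $X^\circ$ is a parent of $C^\circ$. Since $C\notin R$, this contradicts (S2) for $(X,C_m)$.

It follows that all of $C_0,\dots,C_m$ lie in $R$. Take $v_1=u_1$ from Lemma~\ref{lem:box}. Take $v_0=u_0$ if $\gamma=\psi$, and $v_0=1$ if $\gamma=\nu_1$. Then $\rho=\gamma$, the function $v=v_1-\rho v_0$ is free of $X$, and
\[
\sum_{t=0}^m\varphi_{C_t}[\gamma]=\frac1{\E v_0}\sum_{t=0}^m\Pi_{C_t}v .
\]
The remaining terms of $\varphi[\gamma]$ do not involve $X$, so (a) holds for $t=m$. By Lemma~\ref{lem:depends}, $\rho$ depends on $\theta_{C_m}$. Its derivatives in that kernel are $P(s)\{v(c,s)-v(c',s)\}/\E v_0$. So $v(\cdot,s)$ is nonconstant for some $s$ and some positive parameters. As $v$ is free of $X$, (b) follows. Thus $m$ is good.

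Repeated use of Lemma~\ref{lem:nest} gives indices $m=t_0>t_1>\dots>t_n=0$ with
\[
C_{t_{k+1}}\in\Pa(C_{t_k})\subseteq\Fa(C_{t_{k+1}})\qquad(k=0,\dots,n-1).
\]
Consequently $\An(C_m)=\{C_{t_0},\dots,C_{t_{n-1}}\}\cup\An(X)$. Each of $C_1,\dots,C_m$ lies in $\An(C_m)\setminus\An(X)$, so no index is skipped. This is \eqref{eq:nested}. \qed

\section{Proofs of the main results}\label{app:main}

We shall pass to a \emph{finite version} of the problem, defined as follows. Restrict each discrete state space to a finite subset that has at least two points and contains the values used by $z$ and by the support of $\kappa$. Use the same subset for a variable and its representatives. Replace every other state space by two disjoint sets of finite positive measure. Call the resulting points and sets \emph{cells}. Choose the cells of $Y$ so that $f$ is bounded on them and its cell averages are not all equal, and replace $f$ by these averages. This preserves each part of Assumption~\ref{as:normal}, and it does not affect $V^*$.

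\subsection{Proof of Lemma~\ref{lem:persist}}

Work in a finite version with $f(y_0)=0$ and $f(y_1)=1$. For either pair of graphs, Lemma~\ref{lem:cancel} and Proposition~\ref{prop:complete} show that a variable is outside $V^*$ if and only if $\varphi[\nu_1]$ is free of it for all positive parameters. By Lemma~\ref{lem:elim}, a positive law in $\M(\G)$ lies in $\M(\G')$ and has the same influence function there. Hence $V^*(\G,\HH)\subseteq V^*(\G',\HH')$.

For the converse we enlarge the state space of the eliminated variable $X$, a device used for margins of Bayesian networks by Evans (2016). This is allowed because $X^\circ$ is its only representative and is not terminal. Let $T\notin V^*(\G,\HH)$. We may assume $T\ne X$, since $X\notin V^*(\G',\HH')$. Fix positive rule kernels and a positive $P'\in\M(\G')$.

Define kernels for $\G$ as follows. The variable $X$ takes values $(x,c_1,\dots,c_m)$, drawn from their joint conditional law given $\Pa(X)$ under $P'$. The child $C_t$ equals the component $c_t$. All other variables keep their kernels from $P'$, and read only the component $x$ of $X$. The resulting law of $V\setminus\{X\}$ is the same as under $P'$.

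Approximate these kernels by positive ones, giving laws $P_n\in\M(\G)$. At each $P_n$, the function $\varphi[\nu_1]$ is free of $T$ by Lemmas~\ref{lem:eif} and~\ref{lem:cancel}. By Lemma~\ref{lem:elim}, it equals the expression in Lemma~\ref{lem:eif} for $(\G',\HH')$. That expression is a function of the law of $V\setminus\{X\}$ alone, and is continuous where this law is positive. Letting $n\to\infty$ shows that it is free of $T$ at $P'$. Hence $T\notin V^*(\G',\HH')$. \qed

\subsection{Proof of Theorem~\ref{thm:reduction}}

By Lemmas~\ref{lem:elim} and~\ref{lem:persist}, each elimination preserves $V^*$, membership of $P$ in the model, the values of $\nu_0$ and $\nu_1$, and their efficient influence functions. When the first step of the algorithm ends, no variable is removable, so $V^*=D^*\cup\Pa(D^*)$.

Factorize the $V^*$-margin of $P$ in the chosen topological order. The parents of each $U\in D^*$ are in $V^*$, so the conditional density of $U$ given its predecessors in $V^*$ is its kernel. The other factors are unrestricted in $\G^*$. This proves (i). The g-formula and the expressions in Lemma~\ref{lem:eif} involve only the kernels of $D^*$ and the laws of their families. These are unaffected by the last two steps of the algorithm, which proves (ii) and (iii).

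For (iv), we argue as Guo et al.\ (2023) do for the ordinary g-formula. Along a nonparametric submodel through $P$ with bounded score $s$, the conditional density of $U$ given its parents in $\G^*$ has score $\Pi_Us$. By the calculation in Lemma~\ref{lem:eif}, the derivative of the reduced formula for $\nu_i$ is
\[
\sum_{U\in D^*}\E(h_{i,U}\,\Pi_Us)=\sum_{U\in D^*}\E(\varphi_U[\nu_i]\,s)=\E(\varphi[\nu_i]\,s).
\]
The chain rule gives the claim for $\psi$. \qed

\subsection{Proof of Theorem~\ref{thm:criterion}}

Part (i) follows from Theorem~\ref{thm:reduction}.

For (iii), let $X\in V^*$. By Proposition~\ref{prop:complete}, there are two values of $V$, differing only in $X$, at which the difference of $\varphi[\psi]$ is a nonzero rational function of the parameters. Such a function vanishes only on a Lebesgue-null set, and $V^*$ is finite. This gives the first claim. By Assumption~\ref{as:normal}(iii), neither $\nu_0$ nor $\varphi[\nu_0]$ involves a rule. For fixed $P$, the difference is therefore affine in the kernel of each rule. Every such kernel is a mixture of deterministic ones, so if the difference is nonzero for some rules, it is nonzero for some deterministic rules.

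For (ii), take a finite version, and positive parameters at which its efficient influence function depends on $X$. Lift this law to the original state spaces. First draw the cells of all variables from the finite law. Then draw each variable independently from the normalized dominating measure on its cell. Let the rules read only the cells of their inputs. The lifted law lies in $\M(\G)$ and satisfies Assumption~\ref{as:pos}.

In Lemma~\ref{lem:eif}, $h_{i,U}$ and $\E\{h_{i,U}\mid\Pa(U)\}$ are the densities of the margins of $\lambda_i$ on $\Fa(U^\circ)$ and $\Pa(U^\circ)$. Conditioning on the cells turns them into the corresponding densities of the finite version. Hence the conditional expectation of $\varphi[\psi]$ given all cells is the efficient influence function of the finite version. If $\varphi[\psi]$ were almost surely a function of $V\setminus\{X\}$, this conditional expectation would be free of the cell of $X$, a contradiction.

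By (i), the complement of $V^*$ is uninformative. By (ii), every set with uninformative complement contains $V^*$. So $V^*$ is the unique irreducible informative set. \qed

\end{document}
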